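\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb{B}_n}
\newcommand{\db}{\overline{\partial}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[A short proof of the Corona Theorem in $\mathbb{C}^n$]{A short proof of the Corona Theorem for the Drury-Arveson space and the Besov-Sobolev spaces on the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Costea, Sawyer and Wick that the Besov-Sobolev space $B_p^\sigma$ on the unit ball of $\mathbb{C}^n$ has the baby corona property, for all $\sigma\geq0$, $1<p<\infty$, and infinitely many generators. Their corona theorem for the multipliers of the Drury-Arveson space follows. We differentiate only along the orbits of the circle group, and we bound every term of the Koszul complex pointwise by a holomorphic function with values in a Hilbert space. The proof gives the explicit constant $C_{n,\sigma,p}\,\delta^{-4n-1}$.
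\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Carleson's corona theorem \cite{Car} says that whenever $g_1,\dots,g_L\in H^\infty(\mathbb{D})$ obey
\begin{equation}\label{data}
|g_1|+\dots+|g_L|\geq c>0,
\end{equation}
one can find $f_1,\dots,f_L\in H^\infty(\mathbb{D})$ such that
\begin{equation}\label{bezout}
f_1g_1+\dots+f_Lg_L=1.
\end{equation}
H\"ormander \cite{Hor} turned this problem into a chain of $\db$ equations, and Wolff found a short way to estimate the solution in the disk (see \cite{Gar}). In 2008 Costea, Sawyer and Wick \cite{CSW} carried the theorem to the unit ball $\B$ of $\mathbb{C}^n$. Their setting is the multiplier algebra of the Drury-Arveson space $H_n^2$, whose reproducing kernel is $(1-\langle z,w\rangle)^{-1}$.

\begin{theorem}[Costea, Sawyer and Wick]\label{DA}
Multipliers $g_1,\dots,g_L$ of $H_n^2$ that obey \eqref{data} in $\B$ admit multipliers $f_1,\dots,f_L$ of $H^2_n$ that solve \eqref{bezout}.
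\end{theorem}

They deduced this from a division theorem in the Besov-Sobolev spaces, stated as Theorem \ref{baby} below. Our purpose is to give a much shorter proof of the division theorem in its full generality.

Put $\rho(z)=1-|z|^2$, $d\lambda=\rho^{-n-1}dV$ and $R=\sum z_j\partial/\partial z_j$. For $1<p<\infty$ and $t\geq0$, let $L^p_t$ be the space with norm $\|\rho^tu\|_{L^p(\lambda)}$. Fix $m=2n$. Given a separable Hilbert space $\cH$, the Besov-Sobolev space $B_p^t(\cH)$ consists of the holomorphic $F:\B\to\cH$ for which
\[
\|F\|_{B_p^t}=|F(0)|+\|\rho^mR^mF\|_{L^p_t}<\infty .
\]
We omit $\cH$ in the scalar case. One gets an equivalent norm from any $m>n/p-t$, or from $\nabla^m$ and the lower derivatives at $0$ as in \cite{CSW}; see \cite[Corollary 11 and Theorem 13]{ZZ} and \eqref{signs} below. In this scale $H_n^2=B_2^{1/2}$.

\section{The corona problem in $\mathbb{C}^n$}

The passage from division in a space to division in its multiplier algebra is due to Ball, Trent and Vinnikov \cite{BTV}; see also \cite[Theorem 8.57]{AM}.

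\begin{description}
\item[Toeplitz corona theorem] Suppose that the Hilbert function space $X$ has an irreducible complete Nevanlinna-Pick kernel, and that $g_1,\dots,g_L$ are multipliers of $X$. If each $h\in X$ can be written as $\sum g_jh_j$ with $\sum\|h_j\|_X^2\leq C\|h\|_X^2$, then \eqref{bezout} has a solution in multipliers of $X$.
\end{description}

\subsection{The Baby Corona Theorem}

For $g=(g_j)_{j\geq1}$ we write $|g|$ for the pointwise $\ell^2$ norm and $\mathbb{M}_gh=(g_jh)_{j\geq1}$.

\begin{theorem}\label{baby}
Let $\sigma\geq0$, $1<p<\infty$ and $\delta>0$. Assume that $\mathbb{M}_g:B_p^\sigma\to B_p^\sigma(\ell^2)$ has norm at most $1$ and that $|g|\geq\delta$ in $\B$. Then every $h\in B_p^\sigma$ has the form $h=\sum_jg_jf_j$, where
\[
\|f\|_{B_p^\sigma(\ell^2)}\leq C_{n,\sigma,p}\,\delta^{-4n-1}\|h\|_{B_p^\sigma}.
\]
\end{theorem}

This is Theorem 2 of \cite{CSW}, where the dependence on $\delta$ is left unspecified. A change to an equivalent norm affects only $C_{n,\sigma,p}$, since $g$ can be rescaled.

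\begin{corollary}
For $0\leq\sigma\leq\frac12$, condition \eqref{data} on multipliers of $B_2^\sigma$ implies that \eqref{bezout} is solvable in multipliers of $B_2^\sigma$. In particular Theorem \ref{DA} holds.
\end{corollary}

Indeed, in an equivalent norm $B_2^\sigma$ has the kernel $(1-\langle z,w\rangle)^{-2\sigma}$ when $\sigma>0$, and $-\langle z,w\rangle^{-1}\log(1-\langle z,w\rangle)$ when $\sigma=0$. For $\sigma\leq\frac12$ these are irreducible complete Nevanlinna-Pick kernels \cite{AM}. So Theorem \ref{baby}, applied to a small multiple of $(g_1,\dots,g_L,0,\dots)$, supplies the hypothesis of the Toeplitz corona theorem.

\subsubsection{Prior results}

Andersson and Carlsson \cite{AC} solved the division problem in $H^p(\B)$. Ortega and F\`abrega \cite{OF2} treated two generators in $B_p^\sigma$ for a restricted range of $\sigma$. The only proof of the full theorem that we know is that of \cite{CSW}. It computes Charpentier's kernels \cite{Cha} explicitly, integrates by parts in them in two ways, and tracks individual coordinate factors through iterated singular integrals. None of those steps is needed here. Short proofs were known for a single generator \cite{FX,RS,CHZ}, where no $\db$ equation arises. For $H^\infty(\B)$, $n\geq2$, a counterexample has recently been announced \cite{PWY}.

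Several of our ingredients are borrowed. The Koszul complex is used in the form given in \cite{AC}, and the solution operator is that of Berndtsson and Andersson \cite{BA}. Interpolating the multiplier property comes from \cite{OF2}, and it is applied to vector functions in \cite{CSW}. Estimates like Lemma \ref{schur}(c) appear in \cite{OF1}. Lemma \ref{compare}(b) is related to Luecking's use of random sums of kernels \cite{Lue}. Lemma \ref{wolff} rests on Wolff's idea of differentiating the $\db$ data once more, implemented by the Poincar\'e homotopy as in the Henkin-Skoda solution of the $\partial\db$ equation \cite{Sko}. What we believe to be new is the use of holomorphic majorants to organize the estimates, together with the absorption argument in Lemma \ref{bilinear}.

\subsection{Plan of the paper}

The Koszul complex builds $f$ by alternately applying a solution operator $K$ for $\db$ and multiplying by $g$. The main difficulty is that $g$ then multiplies forms that are not holomorphic, whereas the hypothesis concerns holomorphic functions only. We proceed as follows.
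\begin{enumerate}
\item We differentiate only with the generator $T$ of the rotations $z\mapsto e^{i\theta}z$. It commutes with $K$ and equals $iR$ on holomorphic functions. So we need just a size estimate for the kernel of $K$ (Sections \ref{skernel} and \ref{skoszul}).
\item We bound forms pointwise by potentials, which $K$ preserves (Section \ref{sschur}). With an arbitrarily small loss of order, a potential is bounded by the length of a holomorphic vector function, and to such a function the hypothesis on $g$ applies (Section \ref{smaj}).
\item In one place, the undifferentiated solution of the last $\db$ equation, there is no order to lose. A bilinear estimate handles this term (Lemma \ref{bilinear} and Section \ref{sop}).
\end{enumerate}
Two elementary kernel calculations are placed in the appendix.

\section{Solution kernels for $(0,q)$-forms on the ball}\label{skernel}

\begin{notation}
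Constants in $\lesssim$ and $\approx$ depend only on $n,\sigma,p$ and the exponents displayed, and never on $g$, $h$ or $\delta$. We fix
\[
s=2\sigma+2n+2\qquad\text{and an integer}\qquad N>s+4n.
\]
The length $|u|$ of a form, possibly with Hilbert space coefficients, is always taken in the Bergman metric
\[
|\xi|_z^2=\rho(z)^{-1}|\xi|^2+\rho(z)^{-2}|\langle\xi,z\rangle|^2 .
\]
The automorphism of $\B$ exchanging $z$ and $0$ is $\varphi_z$. We put
\[
\tau(z,w)=|1-\langle z,w\rangle|,\qquad
\kappa_{a,\ell}(z,w)=\frac{\rho(z)^a\rho(w)^\ell}{\tau(z,w)^{a+\ell}}\qquad(a,\ell\geq0).
\]
Finally $Tu=\frac{d}{d\theta}(e^{i\theta})^*u\big|_{\theta=0}$. This derivation commutes with $\partial$, $\db$ and conjugation.
\end{notation}

We use the following standard facts about the ball \cite{Rud,Zhu}:
\begin{equation}\label{geom}
\rho(z),\ \rho(w),\ |z-w|^2\leq2\tau(z,w),\qquad \tau(z,\zeta)\leq2\tau(z,w)+2\tau(w,\zeta).
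\end{equation}
Thus $\kappa_{a,\ell}$ decreases in $a$ and in $\ell$, up to constants. It changes by a bounded factor when either variable moves a bounded Bergman distance. From $|\langle\xi,w\rangle|\leq|\langle\xi,z\rangle|+|w-z||\xi|$ and \eqref{geom} we also get
\begin{equation}\label{grad}
|\langle\xi,w\rangle|\lesssim\rho(z)^{1/2}\tau(z,w)^{1/2}|\xi|_z .
\end{equation}

Let $P$ be the weighted Bergman projection
\[
Pu(z)=c\int_{\B}\Big(\frac{\rho(w)}{1-\langle z,w\rangle}\Big)^Nu(w)\,d\lambda(w),\qquad c>0,\quad P1=1.
\]
Let $Q=\rho(w)^{-1}\sum\overline{w}_j\,dw_j$, and let $S=\sum S_j\,dw_j$ be Charpentier's section:
\begin{gather*}
S_j=\rho(w)(\overline{w}_j-\overline{z}_j)+\langle w,w-z\rangle\overline{w}_j,\\
\Delta=\sum S_j(w_j-z_j)=\rho(w)^2|w-z|_w^2=\tau(z,w)^2|\varphi_z(w)|^2.
\end{gather*}
The weighted Koppelman formula \cite[Theorem 1 and Example 1]{BA} reads as follows in the ball. There are constants $c_{q,k}$ such that the operator defined on $(0,q)$-forms, $1\leq q\leq n$, by
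\begin{equation}\label{defK}
Ku(z)=\sum_{k=0}^{n-1}c_{q,k}\int_{\B}u(w)\wedge\Big(\frac{\rho(w)}{1-\langle z,w\rangle}\Big)^{N-n+k}\frac{S\wedge(\db S)^{n-1-k}\wedge(\db Q)^k}{\Delta^{n-k}},
\end{equation}
where $\db$ acts in both variables, satisfies
\begin{equation}\label{homotopy}
u=\db Ku+K\db u\quad(q\geq1),\qquad u=Pu+K\db u\quad(q=0)
\end{equation}
for $(0,q)$-forms $u$ that are smooth on $\overline{\B}$. On vector valued forms $K$ acts in each coefficient. The next lemma is proved in the appendix.

\begin{lemma}\label{size}
For a $(0,q)$-form $u$ with $q\geq1$,
\[
|Ku(z)|\lesssim\int_{\B}\kappa_{(q-1)/2,\,N-2n}(z,w)\,|\varphi_z(w)|^{1-2n}\,|u(w)|\,d\lambda(w).
\]
\end{lemma}

Call a form \emph{tame} if it is smooth in $\B$ and $|T^ku|=O(1/\rho)$ for every $k\geq0$. For tame $u$ the form $Ku$ is smooth, as one sees by using $w-z$ as the variable of integration near the diagonal. The kernels of $K$ and $P$ are invariant under simultaneous rotation of $z$ and $w$. Hence
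\begin{equation}\label{commute}
T^kKu=KT^ku,\qquad T^kPu=PT^ku.
\end{equation}
Lemma \ref{size} and the estimate $\int\kappa_{0,N-2n}(z,w)\rho(w)^{-1}d\lambda(w)\lesssim\rho(z)^{-1}$ of \cite[1.4.10]{Rud} now show that $Ku$ is tame. By dilation and dominated convergence, \eqref{homotopy} holds whenever $u$ and $\db u$ are tame.

\section{The Koszul complex}\label{skoszul}

We start with some reductions. For a unit vector $x\in\ell^2$, the function $\langle g,x\rangle$ is a scalar multiplier of norm at most $1$, and so is bounded by $1$. Therefore
\begin{equation}\label{gbound}
\delta\leq|g|\leq1,\qquad|\partial g|\lesssim1,
\end{equation}
the last by Cauchy's estimate at $0$ and M\"obius invariance.

The dilates $g(rz)$ and $h(rz)$, $r<1$, are Poisson averages of rotations of $g$ and $h$, so dilation increases neither $\|\mathbb{M}_g\|$ nor $\|h\|_{B^\sigma_p}$. Suppose the theorem is known for the dilates, with solutions $f_r$. Along a sequence $r\to1$, the $f_r$ converge coordinatewise and locally uniformly to some $f$. This $f$ obeys the same norm bound by Fatou's lemma. It solves $\sum g_jf_j=h$, since $g(rz)\to g(z)$ in norm and $f_r(z)\to f(z)$ weakly. \emph{We therefore assume from now on that $g$ and $h$ are holomorphic near $\overline{\B}$ and that $\|h\|_{B_p^\sigma}=1$.}

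Consider forms with values in the exterior powers of $\ell^2$, where the basis vectors $e_j$ and the differentials all anticommute. Let $\iota$ be contraction with $g$, that is, the odd derivation with $\iota e_j=g_j$ that annihilates scalar forms. Then $\iota^2=0$, $\iota\db=-\db\iota$ and $|\iota u|\leq|g||u|$. Write $\overline g=\sum\overline{g}_je_j$ and $\phi=\overline g/|g|^2$, so that $\iota\phi=1$ and $\iota\db\phi=0$. For $0\leq q\leq n$ put
\begin{equation}\label{Omega}
\Omega_q=\delta^{4n+1}h\,\phi\wedge(\db\phi)^q=\delta^{4n+1}h\,|g|^{-2q-2}\,\overline g\wedge(\db\overline g)^q .
\end{equation}
Then $\iota\Omega_0=\delta^{4n+1}h$, and $\iota\Omega_q=\db\Omega_{q-1}$ for $q\geq1$. Define tame $(0,q)$-forms $U_q$ by
\begin{equation}\label{defU}
U_n=\Omega_n,\qquad U_{q-1}=\Omega_{q-1}+\iota KU_q .
\end{equation}
We have $\iota U_q=\iota\Omega_q$ for all $q$. The form $U_n$ is $\db$-closed for reasons of degree. If $U_q$ is $\db$-closed, then \eqref{homotopy} gives $\db U_{q-1}=\iota\Omega_q-\iota U_q=0$. So $U_0$ is a holomorphic $\ell^2$-valued function with $\iota U_0=\delta^{4n+1}h$. Taking $f=\delta^{-4n-1}U_0$, we see that Theorem \ref{baby} follows from
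\begin{equation}\label{goal}
\|U_0\|_{B_p^\sigma}\lesssim1.
\end{equation}

\section{Schur's test and potentials}\label{sschur}

For $\eta\geq0$ define the potentials
\[
I_{a,\ell}\eta(z)=\int_{\B}\kappa_{a,\ell}(z,w)\eta(w)\,d\lambda(w),\qquad I_a=I_{a,s}.
\]

\begin{lemma}\label{schur}
\textup{(a)} $I_{a,\ell}$ is bounded on $L^p_t$ if $a+t>n/p$ and $\ell>t+n$.

\textup{(b)} $I_{a,\ell}1\lesssim1$ if $a>0$ and $\ell>n$.

\textup{(c)} If $a\neq a'$, $\ell\neq\ell'$ and $\ell,\ell'>n$, then
\[
\int_{\B}\kappa_{a,\ell}(z,w)\kappa_{a',\ell'}(w,\zeta)\,d\lambda(w)\lesssim\kappa_{\min(a,a'),\,\min(\ell,\ell')}(z,\zeta).
\]
\end{lemma}

Parts (a) and (b) are the Forelli-Rudin estimates \cite[Theorems 2.10 and 1.12]{Zhu}. Part (c) is proved in the appendix. We need to know how potentials behave under $K$ and under the radial integrals
\[
H_c\eta(z)=\int_0^1\Big(\frac{\rho(z)}{\rho(rz)}\Big)^c\eta(rz)\,\frac{dr}{\rho(rz)} .
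\]

\begin{lemma}\label{potential}
\textup{(a)} Let $u$ be a $(0,q)$-form with $q\geq1$, let $0\leq k\leq m$, and let $c=k+(q-1)/2$. If $\rho^k|u|\leq I_a\eta$ and $a\neq c$, then $\rho^k|Ku|\lesssim I_{\min(a,c)}\eta$.

\textup{(b)} $H_cI_a\eta\lesssim I_a\eta$ if $c>a\geq0$.
\end{lemma}

\begin{proof}
(a) By Lemma \ref{size},
\[
\rho(z)^k|Ku(z)|\lesssim\int_{\B}\kappa_{c,\,N-2n-k}(z,w)\,|\varphi_z(w)|^{1-2n}I_a\eta(w)\,d\lambda(w).
\]
On $\{|\varphi_z(w)|<\frac12\}$ we have $I_a\eta(w)\approx I_a\eta(z)$ and the singularity is integrable, so this region contributes $\lesssim I_a\eta(z)$. Elsewhere the singular factor is bounded, and Lemma \ref{schur}(c) applies because $N-2n-k>s$.

(b) Since $\tau(rz,w)\geq\frac12\tau(z,w)$, we have $I_a\eta(rz)\lesssim(\rho(rz)/\rho(z))^aI_a\eta(z)$. Also $\int_0^1\rho(rz)^{a-c-1}dr\lesssim\rho(z)^{a-c}$.
\end{proof}

\section{Holomorphic majorants}\label{smaj}

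We first recall some basic properties of the spaces $B_p^t(\cH)$. If $F=(F_i)$ has scalar or $\ell^2$-valued components and $\epsilon_i$ are independent random signs, then the Khinchin-Kahane inequality gives
\begin{equation}\label{signs}
\|F\|_{B_p^t}^p\approx\mathbb{E}\,\Big\|\sum\epsilon_iF_i\Big\|_{B_p^t}^p
\end{equation}
for finite sums, and likewise in $L^p_t$. So linear estimates for scalar functions extend to $\cH$-valued ones, with constants independent of $\cH$. For $\sigma\leq t\leq\sigma+m$ we have:
\begin{itemize}
\item[(B1)] $\|RF\|_{B_p^{t+1}}\lesssim\|F\|_{B_p^t}$, and $\|F\|_{B_p^t}\approx\|F\|_{L^p_t}$ when $t>n/p$.
\item[(B2)] $P:L^p_t(\cH)\to B_p^t(\cH)$ is bounded, and it has a bounded right inverse $J$ that does not depend on $t$.
\end{itemize}
Here (B1) expresses the freedom in the choice of $m$. In (B2), $P$ is bounded by Lemma \ref{schur}(a). To construct $J$, let $\mathcal{R}=\prod_{j=0}^{m-1}(1+R/(N+j))$. This operator is injective, and it sends $(1-\langle z,w\rangle)^{-N}$ to $(1-\langle z,w\rangle)^{-N-m}$. The reproducing formula for $\mathcal{R}F$ then shows that $F=PJF$ with $JF=c'\rho^m\mathcal{R}F$. Finally $J$ is bounded by \cite[Theorem 14]{ZZ}.

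\begin{definition}
For a function or form $u$ on $\B$, set
\begin{align*}
\|u\|_{\cM_a}&=\inf\{\|F\|_{B_p^{\sigma+a}}:|u|\leq\rho^a|F|\}&&(0\leq a\leq m),\\
\|u\|_{\cP_a}&=\inf\{\|\eta\|_{L^p_\sigma}:|u|\leq I_a\eta\}&&(a\geq0).
\end{align*}
In the first line $F$ ranges over the holomorphic functions with values in any separable Hilbert space.
\end{definition}

Both quantities are monotone in $|u|$. Both are subadditive up to a constant; for $\cM_a$, take the direct sum of two majorants. Inclusions between these classes are understood to come with norm estimates. For instance $\cP_a\subset\cP_b$ when $b\leq a$.

\subsection{Majorants and potentials}

The two scales agree up to an arbitrarily small loss of order.

\begin{lemma}\label{compare}
\textup{(a)} For $0\leq a\leq m$ we have
\[
\|\rho^aF\|_{\cP_a}+\|\rho^a\partial F\|_{\cP_{a+1/2}}\lesssim\|F\|_{B_p^{\sigma+a}(\cH)}.
\]
In particular $\cM_a\subset\cP_a$.

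\textup{(b)} If $0\leq b\leq m$ and $b<a$, then $\cP_a\subset\cM_b$, and moreover
\[
\big\|(I_{2b}|u|^2)^{1/2}\big\|_{\cM_b}\lesssim\|u\|_{\cP_a}.
\]
\end{lemma}

\begin{proof}
(a) Let $\eta=\rho^a|JF|$, so that $\|\eta\|_{L^p_\sigma}\lesssim\|F\|_{B_p^{\sigma+a}}$. From $F=PJF$ and \eqref{grad} we get $\rho^a|F|\lesssim I_{a,N-a}\eta$ and $\rho^a|\partial F|\lesssim I_{a+1/2,N-a}\eta$. Now use $N-a>s$.

(b) Partition $\B$ into Borel sets $D_j$ of bounded Bergman diameter with $\lambda(D_j)\approx1$, and pick $w_j\in D_j$ (see \cite[Chapter 2]{Zhu}). Suppose that $|u|\leq I_a\eta$ with $\eta\in L^p_\sigma$, and let $\eta_j=\int_{D_j}\eta\,d\lambda$. Define the $\ell^2$-valued function
\[
F(z)=\Big(\frac{\eta_j\,\rho(w_j)^{s/2}}{(1-\langle z,w_j\rangle)^{b+s/2}}\Big)_j,
\qquad\text{so that}\qquad
\rho^{2b}|F|^2=\sum_j\kappa_{2b,s}(\cdot,w_j)\,\eta_j^2 .
\]
We bound $\ell^2$ norms by $\ell^1$ norms and recall that $s/2>\sigma+n$. H\"older's inequality gives $\sum\eta_j\rho(w_j)^{s/2}\lesssim\|\eta\|_{L^p_\sigma}$, so $F$ is holomorphic and $|F(0)|\lesssim\|\eta\|_{L^p_\sigma}$. Also $\rho^{b+m}|R^mF|\lesssim I_{b+m,s/2}\eta$. Hence $\|F\|_{B_p^{\sigma+b}}\lesssim\|\eta\|_{L^p_\sigma}$ by Lemma \ref{schur}(a).

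Let $c=(a+b)/2$, and note that $\kappa_{a,s}^2=\kappa_{2c,s+1}\,\kappa_{2a-2c,s-1}$. The Cauchy-Schwarz inequality and Lemma \ref{schur}(b) yield
\[
|u|^2\lesssim\Big(\sum_j\kappa_{a,s}(\cdot,w_j)\eta_j\Big)^2\lesssim\sum_j\kappa_{2c,s+1}(\cdot,w_j)\,\eta_j^2 .
\]
The right side is $\lesssim\rho^{2b}|F|^2$. By Lemma \ref{schur}(c), so is its image under $I_{2b}$.
\end{proof}

\subsection{Multipliers}

For $j\geq1$ put $\gamma_j=\rho^j(|R^jg|+|\partial R^jg|)$.

\begin{lemma}\label{mult}
If $a\geq0$, $j\geq1$ and $a+j\leq m$, then
\[
\|\gamma_ju\|_{\cM_{a+j}}\lesssim\|u\|_{\cM_a}.
\]
Also $\big\||\partial g|\,u\big\|_{\cP_{1/2}}\lesssim\|u\|_{\cM_0}$.
\end{lemma}

\begin{proof}
The operator $J\mathbb{M}_gP:L^p_t\to L^p_t(\ell^2)$ is bounded for $t=\sigma$ by hypothesis. It is bounded for $t=\sigma+m$ by (B1) and $|g|\leq1$. By Stein-Weiss interpolation with change of weight \cite{SW}, it is bounded for all $t$ in between. So $\mathbb{M}_g:B_p^t\to B_p^t(\ell^2)$ is bounded for these $t$. By \eqref{signs}, $\|g\otimes F\|_{B_p^t}\lesssim\|F\|_{B_p^t}$ for $\cH$-valued $F$. The identity
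\[
R^{j+1}g\otimes F=R(R^jg\otimes F)-R^jg\otimes RF,
\]
together with (B1) and induction, gives
\begin{equation}\label{Rjg}
\|R^jg\otimes F\|_{B_p^{\sigma+a+j}}\lesssim\|F\|_{B_p^{\sigma+a}}\qquad(j\geq0,\ a+j\leq m).
\end{equation}
Thus multiplication by $\rho^j|R^jg|$ maps $\cM_a$ to $\cM_{a+j}$. Next, if $|u|\leq\rho^a|F|$, then
\[
\rho^j|\partial R^jg|\,|u|\leq\rho^{a+j}|\partial(R^jg\otimes F)|+\rho^j|R^jg|\cdot\rho^a|\partial F| .
\]
By \eqref{Rjg} and Lemma \ref{compare}, the first term lies in $\cP_{a+j+1/2}\subset\cM_{a+j}$. Similarly $\rho^a|\partial F|$ lies in $\cP_{a+1/2}\subset\cM_a$, so the second term lies in $\cM_{a+j}$. When $a=j=0$, both terms lie in $\cP_{1/2}$ because $|g|\leq1$.
\end{proof}

\subsection{A bilinear estimate}

Put
\[
\alpha=|\partial g|,\qquad\beta=|\partial h|+\alpha|h|,\qquad v=\alpha\beta .
\]
Lemmas \ref{compare}(a) and \ref{mult} give $\|\beta\|_{\cP_{1/2}}\lesssim1$. The second factor in $v$ is what allows us to reach order zero with no loss.

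\begin{lemma}\label{bilinear}
$\|I_0v\|_{\cM_0}\lesssim1$.
\end{lemma}

\begin{proof}
Let $A=I_0v$. Since $g$ and $h$ are smooth on $\overline{\B}$, we have $v=O(\rho)$. So $A$ is bounded, and $\|A\|_{\cM_0}$ is finite.

Write $A(z)^2$ as a double integral in $w$ and $\zeta$. By symmetry, it is at most twice the integral over $\{\tau(z,w)\leq\tau(z,\zeta)\}$. On this set $\tau(w,\zeta)\leq4\tau(z,\zeta)$ by \eqref{geom}, and so $\kappa_{0,s}(z,\zeta)\lesssim\kappa_{0,s}(w,\zeta)$. Integrating first in $\zeta$, we obtain
\[
A^2\lesssim I_0(\alpha\beta A)\leq\big(I_0(\beta^2)\big)^{1/2}\big(I_0(\alpha^2A^2)\big)^{1/2}.
\]
Lemma \ref{mult} gives $\|\alpha A\|_{\cP_{1/2}}\lesssim\|A\|_{\cM_0}$. By Lemma \ref{compare}(b) with $b=0$, we conclude that $A^2\leq|F_1||F_2|$, where $\|F_1\|_{B_p^\sigma}\lesssim1$ and $\|F_2\|_{B_p^\sigma}\lesssim\|A\|_{\cM_0}$. For every $\varepsilon>0$ the function $(\varepsilon^{-1}F_1,\varepsilon F_2)$ is then a majorant of $A$. Hence
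\[
\|A\|_{\cM_0}\leq C\varepsilon^{-1}+C\varepsilon\|A\|_{\cM_0},
\]
and we take $\varepsilon=1/(2C)$.
\end{proof}

\section{Operator estimates}\label{sop}

\subsection{The estimates for $\Omega_q$}

\begin{lemma}\label{forms}
For $0\leq q\leq n$ and $0\leq k\leq m$ we have $\|\rho^kT^k\Omega_q\|_{\cM_k}\lesssim1$. Moreover
\[
|d\Omega_1|\lesssim I_{1/4}v,\qquad\text{and}\qquad|\Omega_q|\lesssim I_{1/4}v\quad\text{for }q\geq2.
\]
\end{lemma}

\begin{proof}
Apply Leibniz' rule to the last expression in \eqref{Omega}, and bound the undifferentiated factors by \eqref{gbound}. The negative powers of $|g|$ cost at most $\delta^{-2q-1-k}\leq\delta^{-4n-1}$. So $\rho^k|T^k\Omega_q|$ is dominated by a finite sum of products
\[
\rho^{j_0}|R^{j_0}h|\,\gamma_{j_1}\cdots\gamma_{j_i},\qquad j_0+j_1+\dots+j_i=k .
\]
The first assertion now follows from (B1) and repeated use of Lemma \ref{mult}.

For $q\geq2$ we have $|\Omega_q|\lesssim|h|\alpha^q\lesssim v$. Since $\db\overline g=d\overline g$ is $d$-closed, we also have $|d\Omega_1|\lesssim(|\partial h|+|h|\alpha)\alpha=v$. Finally, $v=|\partial g\otimes\partial h|+|h\,\partial g\otimes\partial g|$ is a sum of lengths of holomorphic tensors. The sub-mean value inequality at $0$ and M\"obius invariance give
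\[
v(z)\lesssim\int_{|\varphi_z(w)|<1/2}v(w)\,d\lambda(w)\lesssim I_{1/4}v(z).\qedhere
\]
\end{proof}

By Lemmas \ref{potential}(a) and \ref{bilinear}, every $(0,q)$-form $u$ with $|u|\lesssim I_{1/4}v$ satisfies
\begin{equation}\label{good}
\|Ku\|_{\cM_0}\lesssim1\quad\text{if }q\geq1,\qquad\qquad|Ku|\lesssim I_{1/4}v\quad\text{if }q\geq2.
\end{equation}

\subsection{The estimate for $K\Omega_1$}

The form $\Omega_1$ contains only one derivative of $g$, so \eqref{good} does not apply to it directly. We use the bound on $d\Omega_1$ instead.

\begin{lemma}\label{wolff}
$\|K\Omega_1\|_{\cM_0}\lesssim1$.
\end{lemma}

\begin{proof}
Regard $\Omega=\Omega_1$ as a $1$-form with values in $\Lambda^2\ell^2$, where conjugation acts coordinatewise. Let $G(z)=\int_0^1\Omega_{rz}(z)\,dr$ be its integral over the segment $[0,z]$. The function $G$ is smooth on $\overline{\B}$. Poincar\'e's formula states that
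\[
(\Omega-dG)_z(\xi)=\int_0^1r\,(d\Omega)_{rz}(z,\xi)\,dr
\]
for real tangent vectors $\xi$. The definition of the metric gives $|z|_{rz}\leq1/\rho(rz)$ and $|\xi|_{rz}\leq(\rho(z)/\rho(rz))^{1/2}|\xi|_z$. Hence, by Lemmas \ref{forms} and \ref{potential}(b),
\[
|\Omega-dG|\lesssim H_{1/2}|d\Omega|\lesssim I_{1/4}v .
\]
Separating the two bidegrees, we get
\begin{equation}\label{split}
|\Omega-\db G|+|\db\,\overline G|\lesssim I_{1/4}v .
\end{equation}
Now \eqref{homotopy} gives $K\db G=G-PG$ and $\overline G=P\overline G+K\db\,\overline G$. Therefore
\[
K\Omega=K(\Omega-\db G)+\overline{K\db\,\overline G}+\big(\overline{P\overline G}-PG\big).
\]
The first two terms are bounded in $\cM_0$ by \eqref{split} and \eqref{good}. The last term vanishes at $0$. It therefore suffices to bound $PG-PG(0)$ and $P\overline G-P\overline G(0)$ in $B_p^\sigma$, since these holomorphic functions are their own majorants.

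By Lemmas \ref{forms} and \ref{compare}(a), $\rho^m|T^m\Omega|\leq I_n\eta$ for some $\eta$ with $\|\eta\|_{L^p_\sigma}\lesssim1$. Since $T^mG$ is the integral of $T^m\Omega$ over $[0,z]$, we have $\rho^m|T^mG|\lesssim H_mI_n\eta\lesssim I_n\eta$. Then \eqref{commute} gives
\[
\rho^m|R^mPG|=\rho^m|PT^mG|\lesssim I_{m,N-m}I_n\eta .
\]
The right side is bounded in $L^p_\sigma$ by Lemma \ref{schur}(a). The same estimate holds with $\overline G$ in place of $G$.
\end{proof}

\subsection{The estimates for general $U_q$}

Say that a tame form $u$ is \emph{controlled} if
\begin{equation}\label{controlled}
\|u\|_{\cM_0}\lesssim1\qquad\text{and}\qquad\|\rho^kT^ku\|_{\cP_{k/2}}\lesssim1\quad\text{for }1\leq k\leq m .
\end{equation}
Each $\Omega_q$ is controlled, by Lemma \ref{forms} and $\cM_k\subset\cP_{k/2}$.

\begin{lemma}\label{contract}
If $u$ is controlled, then so is $\iota u$.
\end{lemma}

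\begin{proof}
We have $|\iota u|\leq|u|$, and Leibniz' rule gives
\[
\rho^k|T^k\iota u|\lesssim\rho^k|T^ku|+\sum_{j=1}^k\gamma_j\,\rho^{k-j}|T^{k-j}u| .
\]
The first term lies in $\cP_{k/2}$. For $j<k$, the factor $\rho^{k-j}|T^{k-j}u|$ lies in $\cP_{(k-j)/2}\subset\cM_{(k-j-1)/2}$. By Lemma \ref{mult}, its product with $\gamma_j$ lies in $\cM_{(k+j-1)/2}\subset\cP_{k/2}$. For $j=k$ we have $u\in\cM_0$, so $\gamma_k|u|\in\cM_k\subset\cP_{k/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{baby}]
We first check that
\begin{equation}\label{rest}
|U_q-\Omega_q|\lesssim I_{1/4}v\qquad(1\leq q\leq n).
\end{equation}
This is trivial for $q=n$. If it holds for some $q\geq2$, then $|U_q|\lesssim I_{1/4}v$ by Lemma \ref{forms}. Then \eqref{defU} and \eqref{good} give $|U_{q-1}-\Omega_{q-1}|\leq|KU_q|\lesssim I_{1/4}v$, which proves \eqref{rest}.

Write $KU_q=K(U_q-\Omega_q)+K\Omega_q$. To the first term we apply \eqref{rest} and \eqref{good}. To the second we apply Lemma \ref{forms} and \eqref{good} if $q\geq2$, and Lemma \ref{wolff} if $q=1$. The result is
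\begin{equation}\label{zero}
\|KU_q\|_{\cM_0}\lesssim1\qquad(1\leq q\leq n).
\end{equation}

Next we show by descending induction that every $U_q$ is controlled. This holds for $U_n=\Omega_n$. Suppose it holds for $U_q$, where $q\geq1$. For $1\leq k\leq m$, use \eqref{commute} and Lemma \ref{potential}(a) with $a=k/2<k+(q-1)/2$ to get
\[
\|\rho^kT^kKU_q\|_{\cP_{k/2}}\lesssim\|\rho^kT^kU_q\|_{\cP_{k/2}}\lesssim1 .
\]
Together with \eqref{zero}, this says that $KU_q$ is controlled. By Lemma \ref{contract}, so is $U_{q-1}=\Omega_{q-1}+\iota KU_q$.

In particular the holomorphic function $U_0$ is controlled. The first condition in \eqref{controlled} gives $|U_0(0)|\lesssim1$. The second, with $k=m=2n$, gives
\[
\rho^m|R^mU_0|=\rho^m|T^mU_0|\leq I_n\eta,\qquad\|\eta\|_{L^p_\sigma}\lesssim1 .
\]
Since $n+\sigma>n/p$, the operator $I_n$ is bounded on $L^p_\sigma$. This proves \eqref{goal}, and with it the theorem.
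\end{proof}

\section{Appendix}

\subsection{The size of the solution kernel}

\begin{proof}[Proof of Lemma \ref{size}]
Write $\rho=\rho(w)$, $\tau=\tau(z,w)$ and $r=|w-z|_w$. Then $\Delta=\rho^2r^2$ and $r=\tau|\varphi_z(w)|/\rho\geq\frac12|\varphi_z(w)|$.

To begin with, measure all differentials, including the $d\overline z_j$, in the metric at $w$. Each of $dw_j$, $d\overline w_j$, $d\overline z_j$ has length $\lesssim\rho^{1/2}$. Each of $\sum\overline w_jdw_j$, $\sum w_jd\overline w_j$, $\sum w_jd\overline z_j$ has length $\lesssim\rho$. Also $|w-z|\leq\rho^{1/2}r$ and $|\langle w,w-z\rangle|\leq\rho r$. Differentiating the formulas for $S$ and $Q$ term by term, we find
\[
|S|\lesssim\rho^2r,\qquad|\db S|\lesssim\rho^2(1+r),\qquad|\db Q|\lesssim1 .
\]
So the $k$th kernel in \eqref{defK} has length
\[
\lesssim(\rho/\tau)^{N-n+k}\,r^{1-2(n-k)}(1+r)^{n-1-k}\lesssim(\rho/\tau)^{N-n}|\varphi_z(w)|^{1-2n}.
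\]
The volume form of the metric is a constant multiple of $d\lambda$.

It remains to measure the $q-1$ differentials $d\overline z_j$ in the metric at $z$. By \eqref{grad} and \eqref{geom},
\[
|\xi|_w\leq\rho^{-1/2}|\xi|+\rho^{-1}|\langle\xi,w\rangle|\lesssim\Big(\frac{\rho(z)}{\tau}\Big)^{1/2}\frac{\tau}{\rho}\,|\xi|_z .
\]
Each differential costs this factor. We arrive at $\kappa_{(q-1)/2,\,N-n-q+1}\,|\varphi_z(w)|^{1-2n}$, and $N-n-q+1\geq N-2n$.
\end{proof}

\subsection{Composition of potentials}

\begin{proof}[Proof of Lemma \ref{schur}\textup{(c)}]
We use the standard volume estimate $\int_{\tau(z,w)<r}\rho(w)^c\,d\lambda(w)\lesssim r^c$, valid for $c>n$, with $c=\ell+a'$. Let $D=\tau(z,\zeta)$.

On the region $\tau(z,w)\leq\tau(w,\zeta)$, we have $\tau(w,\zeta)\gtrsim D+\tau(z,w)$ by \eqref{geom}. Split this region into dyadic shells $\tau(z,w)\approx r$, where $r\gtrsim\rho(z)$. Its contribution is
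\[
\lesssim\rho(z)^a\rho(\zeta)^{\ell'}\sum_{r\gtrsim\rho(z)}\frac{r^{a'-a}}{(D+r)^{a'+\ell'}}\lesssim\kappa_{\min(a,a'),\,\ell'}(z,\zeta).
\]
Indeed, the sum is dominated by the term with $r\approx D$ if $a<a'$, and by the term with $r\approx\rho(z)$ if $a>a'$.

On the other region we use shells $\tau(w,\zeta)\approx r$, where $r\gtrsim\rho(\zeta)$. In the same way its contribution is
\[
\lesssim\rho(z)^a\rho(\zeta)^{\ell'}\sum_{r\gtrsim\rho(\zeta)}\frac{r^{\ell-\ell'}}{(D+r)^{a+\ell}}\lesssim\kappa_{a,\,\min(\ell,\ell')}(z,\zeta).
\]
Both bounds are $\lesssim\kappa_{\min(a,a'),\,\min(\ell,\ell')}(z,\zeta)$.
\end{proof}

\begin{thebibliography}{PWY}

\bibitem[AM]{AM} J. Agler and J. E. McCarthy, \emph{Pick Interpolation and Hilbert Function Spaces}, Grad. Stud. Math. 44, Amer. Math. Soc., 2002.

\bibitem[AC]{AC} M. Andersson and H. Carlsson, \emph{Estimates of solutions of the $H^p$ and BMOA corona problem}, Math. Ann. 316 (2000), 83--102.

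\bibitem[BTV]{BTV} J. A. Ball, T. T. Trent and V. Vinnikov, \emph{Interpolation and commutant lifting for multipliers on reproducing kernel Hilbert spaces}, Oper. Theory Adv. Appl. 122 (2001), 89--138.

\bibitem[BA]{BA} B. Berndtsson and M. Andersson, \emph{Henkin-Ramirez formulas with weight factors}, Ann. Inst. Fourier 32 (1982), no. 3, 91--110.

\bibitem[CHZ]{CHZ} G. Cao, L. He and K. Zhu, \emph{Spectral theory of multiplication operators on Hardy-Sobolev spaces}, J. Funct. Anal. 275 (2018), 1259--1279.

\bibitem[Car]{Car} L. Carleson, \emph{Interpolations by bounded analytic functions and the corona problem}, Ann. of Math. 76 (1962), 547--559.

\bibitem[Cha]{Cha} P. Charpentier, \emph{Formules explicites pour les solutions minimales de l'\'equation $\db u=f$ dans la boule et dans le polydisque de $\mathbb{C}^n$}, Ann. Inst. Fourier 30 (1980), no. 4, 121--154.

\bibitem[CSW]{CSW} \c{S}. Costea, E. T. Sawyer and B. D. Wick, \emph{The corona theorem for the Drury-Arveson Hardy space and other holomorphic Besov-Sobolev spaces on the unit ball in $\mathbb{C}^n$}, Anal. PDE 4 (2011), 499--550; arXiv:0811.0627.

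\bibitem[FX]{FX} Q. Fang and J. Xia, \emph{Corrigendum to ``Multipliers and essential norm on the Drury-Arveson space''}, Proc. Amer. Math. Soc. 141 (2013), 363--368.

\bibitem[Gar]{Gar} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem[H\"or]{Hor} L. H\"ormander, \emph{Generators for some rings of analytic functions}, Bull. Amer. Math. Soc. 73 (1967), 943--949.

\bibitem[Lue]{Lue} D. H. Luecking, \emph{Embedding theorems for spaces of analytic functions via Khinchine's inequality}, Michigan Math. J. 40 (1993), 333--358.

\bibitem[OF1]{OF1} J. M. Ortega and J. F\`abrega, \emph{Pointwise multipliers and corona type decomposition in BMOA}, Ann. Inst. Fourier 46 (1996), 111--137.

\bibitem[OF2]{OF2} J. M. Ortega and J. F\`abrega, \emph{Pointwise multipliers and decomposition theorems in analytic Besov spaces}, Math. Z. 235 (2000), 53--81.

\bibitem[PWY]{PWY} W. Pan, Z. Wang and J. Yu, \emph{Two-generator corona counterexamples on products of domains with $C^2$ boundary}, preprint, arXiv:2612.51175.

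\bibitem[RS]{RS} S. Richter and J. Sunkes, \emph{Hankel operators, invariant subspaces, and cyclic vectors in the Drury-Arveson space}, Proc. Amer. Math. Soc. 144 (2016), 2575--2586.

\bibitem[Rud]{Rud} W. Rudin, \emph{Function Theory in the Unit Ball of $\mathbb{C}^n$}, Springer, 1980.

\bibitem[Sko]{Sko} H. Skoda, \emph{Valeurs au bord pour les solutions de l'op\'erateur $d''$, et caract\'erisation des z\'eros des fonctions de la classe de Nevanlinna}, Bull. Soc. Math. France 104 (1976), 225--299.

\bibitem[SW]{SW} E. M. Stein and G. Weiss, \emph{Interpolation of operators with change of measures}, Trans. Amer. Math. Soc. 87 (1958), 159--172.

\bibitem[ZZ]{ZZ} R. Zhao and K. Zhu, \emph{Theory of Bergman spaces in the unit ball of $\mathbb{C}^n$}, M\'em. Soc. Math. Fr. 115 (2008); arXiv:math/0611093.

\bibitem[Zhu]{Zhu} K. Zhu, \emph{Spaces of Holomorphic Functions in the Unit Ball}, Grad. Texts in Math. 226, Springer, 2005.

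\end{thebibliography}

\end{document}
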